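# A Short Proof of the Achievable Private Information Retrieval Rate With Linear Storage Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Kumar, Lin, Rosnes, and Graell i Amat on private information retrieval (PIR) from noncolluding nodes. The theorem gives an achievable PIR rate for any linear storage code and any number of files. For suitable codes, this rate equals the maximum distance separable (MDS) PIR capacity. Our protocol sends each node one random subset per file, and a single formula defines the response. The result is obtained in the original model, with linear responses of fixed length, perfect privacy, zero error, and no condition on the field size. We also give short proofs that cyclic codes, Reed-Muller (RM) codes, and a class of distance-optimal local reconstruction codes (LRCs) achieve the MDS-PIR capacity.

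## I. Introduction

A user of a distributed storage system (DSS) may wish to download a file without letting any storage node learn which file it is. This is the PIR problem, introduced by Chor *et al.* [1]. When files are large, a protocol is judged by its rate, i.e., the file size divided by the amount of data downloaded.

Sun and Jafar [2] determined the best rate for replicated data, and Banawan and Ulukus [3] did so for MDS-coded data. Tajeddine *et al.* [4] gave a protocol that attains the limit of the latter rate as the number of files grows. Kumar *et al.* [5] then showed that the MDS property can be dispensed with. Their main theorem [5, Th. 1] yields a PIR rate from any family of coordinate sets that contain information sets and cover all coordinates equally often.

Their proof analyzes a scheme called Protocol 1. It consists of several repetitions of several rounds, scheduled by two interference matrices and two running index functions. Privacy requires counting the downloaded sums for each subset of the files, and recovery and rate require binomial summations. Later work on these codes [6], [7] builds on that protocol, and we know of no simpler proof at the same level of generality.

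Shorter arguments exist in special cases. Tian *et al.* [8] treated replication, and Zhu *et al.* [9] and Zhou *et al.* [10] treated MDS codes. These are the closest works to ours, but they do not imply [5, Th. 1]. They decode from sets of nodes dictated by cyclic shifts, which need not be information sets of a non-MDS code. They also measure the expected download, whereas the response length in [5] is fixed.

In this paper, we prove [5, Th. 1] with a protocol that has no rounds and no schedule. Two ingredients are borrowed. As in [8]–[10], all nodes receive the same random query for the undesired files, and empty sums are not transmitted. As in [4] and [5, Protocol 2], the interference is removed by erasure decoding. The new ingredient is a labeling of stripes and response symbols by the points of one grid. Under this labeling, every codeword to be decoded is seen on one of the given coordinate sets. The grid also makes the response length constant, a role played by a separate symmetrization in [8].

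Our contributions are as follows.

- We give a self-contained proof of [5, Th. 1] whose only computations are cardinalities of Cartesian products (Theorem 1). The whole argument is in Sections IV-A to IV-C.
- As a supplement, we rederive the capacity-achieving code families of [5]. We observe that [5, Conj. 1] is a known fact about matroids and prove it directly (Theorem 2). A short induction then replaces the matrix construction for LRCs in [5] and avoids an incorrect lemma used there (Theorem 3 and Remark 3).

Sections II and III contain the definitions and the model. Section IV presents the protocol and proves the main theorem, Section V treats the code families, and Section VI concludes. Colluding nodes are not considered.

### A. Notation and Conventions

We write $\mathbb N_a=\{1,\ldots,a\}$. Vectors and matrices are in bold, and sets are calligraphic. Throughout, $\mathcal C$ is a linear $[n,k]$ code over $\mathrm{GF}(q)$ with $k\ge1$ and minimum distance $d_{\min}$. Its restriction to a coordinate set $\mathcal L$ is $\mathcal C|_{\mathcal L}$.

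## II. Definitions and Preliminaries

**Definition 1.** An *information set* of $\mathcal C$ is a set of $k$ coordinates on which a generator matrix is invertible.

A codeword is therefore determined by its entries on any set that contains an information set. This remains true when the message symbols lie in an extension field.

**Definition 2.** The *support* $\chi(\mathcal D)$ of a linear subcode $\mathcal D\subseteq\mathcal C$ is the set of coordinates at which some codeword of $\mathcal D$ is nonzero.

## III. System Model

We use the model of [5]. There are $f$ files, each consisting of $\beta$ stripes of $k$ symbols from $\mathrm{GF}(q^\ell)$, where $\beta$ is a parameter of the protocol. Stripe $y$ of file $m$ is encoded by $\mathcal C$ into a codeword $\mathbf c^{(m)}_y$. Node $j\in\mathbb N_n$ stores the entry $c^{(m)}_{y,j}$ for all $m$ and $y$.

### A. Privacy Model

To retrieve file $\theta\in\mathbb N_f$, the user sends each node a random $d\times\beta f$ query matrix over $\mathrm{GF}(q)$, generated independently of the files. The node returns the corresponding $d$ linear combinations of its symbols. Two conditions must hold.

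- *Privacy:* the query to each single node is independent of $\theta$.
- *Recovery:* the user, who knows $\theta$ and its own random choices, can always compute file $\theta$ from the responses.

The PIR rate is $\mathsf R=\beta k/(nd)$. For $k<n$, the MDS-PIR capacity [3] is

$$
\mathsf C_f=\frac{n-k}{n}\left[1-\Bigl(\frac kn\Bigr)^f\right]^{-1}.
$$

## IV. Finite MDS-PIR Capacity-Achieving Protocol

### A. PIR Achievable Rate Matrix

**Definition 3** ([5])**.** A *PIR achievable rate matrix* $\mathbf\Lambda_{\kappa,\nu}$ for $\mathcal C$ is a binary $\nu\times n$ matrix in which every column has weight $\kappa$ and the support of every row contains an information set. If one exists with $\kappa/\nu=k/n$, then $\mathcal C$ is called *MDS-PIR capacity-achieving*.

Let $\mathcal A_j\subseteq\mathbb N_\nu$ be the support of column $j$. We use only that $|\mathcal A_j|=\kappa$ and the following restatement of the condition on the rows.

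> **(P)** For each $u\in\mathbb N_\nu$, a codeword is determined by its entries at the nodes $j$ with $u\in\mathcal A_j$.

Both facts remain true when the rows are permuted. We assume $\kappa<\nu$. For $\kappa=\nu$, the rate (2) below is to be read as its limit $k/(nf)$, which is achieved by downloading everything.

### B. The Protocol

*Step 1. Labels.* The stripes of each file are labeled by the tuples $\mathbf y\in\mathcal Y$, and the sums that a node forms are labeled by the tuples $\mathbf z\in\mathcal Z$, where

$$
\mathcal Y=\mathbb N_\nu^{\,f}\times\mathbb N_{\nu-\kappa},
\qquad
\mathcal Z=\mathbb N_\nu^{\,f}\times\mathbb N_{\kappa}.
$$

For every $m\in\mathbb N_f$ and every $\kappa$-subset $\mathcal A\subset\mathbb N_\nu$, fix in advance an arbitrary public bijection

$$
\varphi_{m,\mathcal A}\colon\{\mathbf z\in\mathcal Z: z_m\notin\mathcal A\}\longrightarrow\{\mathbf y\in\mathcal Y: y_m\in\mathcal A\}.
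$$

One exists because both sets have $\kappa(\nu-\kappa)\nu^{f-1}$ elements.

*Step 2. Queries.* The user permutes the rows of $\mathbf\Lambda_{\kappa,\nu}$ uniformly at random. From now on, $\mathcal A_j$ refers to the permuted matrix. Independently, for each $m\neq\theta$, the user draws a uniformly random $\kappa$-subset $\mathcal Q_m\subset\mathbb N_\nu$. Node $j$ receives

$$
(\mathcal Q_1,\ldots,\mathcal Q_{\theta-1},\mathcal A_j,\mathcal Q_{\theta+1},\ldots,\mathcal Q_f).
$$

*Step 3. Responses.* On receiving a tuple $(\mathcal Q_1,\ldots,\mathcal Q_f)$, node $j$ forms the sums

$$
r_j(\mathbf z)=\sum_{m:\;z_m\notin\mathcal Q_m}c^{(m)}_{\varphi_{m,\mathcal Q_m}(\mathbf z),\,j},\qquad \mathbf z\in\mathcal Z. \tag{1}
$$

It returns those that have at least one term, in lexicographic order of $\mathbf z$. The user knows which sums are empty and reads them as $0$.

The tuple of subsets is thus a short description of a query matrix with entries $0$ and $1$.

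### C. Achievable PIR Rate

**Theorem 1** ([5, Th. 1])**.** *Let $f$ files be stored with an $[n,k]$ code $\mathcal C$ that has a PIR achievable rate matrix $\mathbf\Lambda_{\kappa,\nu}$. Then there is a PIR protocol of rate*

$$
\mathsf R=\frac{(\nu-\kappa)k}{\kappa n}\left[1-\Bigl(\frac\kappa\nu\Bigr)^f\right]^{-1}. \tag{2}
$$

*Proof.* We check the protocol above.

**Privacy.** For each $j$, the row permutation makes $\mathcal A_j$ a uniformly random $\kappa$-subset. Hence node $j$ receives $f$ independent uniformly random $\kappa$-subsets, whatever the value of $\theta$.

**Recovery.** Fix $\mathbf z\in\mathcal Z$. The sets $\mathcal Q_m$ with $m\ne\theta$ are the same for all nodes. Hence the terms of (1) with $m\neq\theta$ add up to the $j$-th entry of a codeword that does not depend on $j$, namely

$$
\mathbf w(\mathbf z)=\sum_{m\ne\theta:\;z_m\notin\mathcal Q_m}\mathbf c^{(m)}_{\varphi_{m,\mathcal Q_m}(\mathbf z)}.
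$$

At the nodes with $z_\theta\in\mathcal A_j$, the sum (1) has no other term, so $r_j(\mathbf z)=w_j(\mathbf z)$. By (P) with $u=z_\theta$, the user learns $\mathbf w(\mathbf z)$.

After subtracting these codewords, the user knows $c^{(\theta)}_{\varphi_{\theta,\mathcal A_j}(\mathbf z),\,j}$ whenever $z_\theta\notin\mathcal A_j$. Since $\varphi_{\theta,\mathcal A_j}$ is onto, the user knows $c^{(\theta)}_{\mathbf y,j}$ whenever $y_\theta\in\mathcal A_j$. By (P) with $u=y_\theta$, this determines $\mathbf c^{(\theta)}_{\mathbf y}$ for every $\mathbf y\in\mathcal Y$.

**Rate.** For any received tuple, the sum (1) is empty exactly when $\mathbf z\in\mathcal Q_1\times\cdots\times\mathcal Q_f\times\mathbb N_\kappa$. Every node therefore returns $d=\kappa(\nu^f-\kappa^f)$ symbols. Since $\beta=|\mathcal Y|=(\nu-\kappa)\nu^f$,

$$
\mathsf R=\frac{\beta k}{nd}=\frac{(\nu-\kappa)\nu^f k}{n\kappa(\nu^f-\kappa^f)},
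$$

which is (2). ∎

Substituting $\kappa/\nu=k/n$ gives the following.

**Corollary 1** ([5, Cor. 1])**.** *An MDS-PIR capacity-achieving code with $k<n$ achieves the rate $\mathsf C_f$ for every $f$.*

**Remark 1.** A query can be sent in $\lceil f\log_2\binom\nu\kappa\rceil$ bits. The number of stripes is $\nu-\kappa$ times that of Protocol 1 in [5]. Theorem 1 makes no claim about this number, but for completeness Appendix B shows how to remove the factor.

**Remark 2.** In Step 1, replace the grid $\mathbb N_\nu^f$ by its diagonal $\{(u,\ldots,u):u\in\mathbb N_\nu\}$. The bijections still exist, and the proofs of privacy and recovery are unchanged. Now $\beta=\nu(\nu-\kappa)$ does not depend on $f$. Returning all $\kappa\nu$ sums gives the rate $(\nu-\kappa)k/(\kappa n)$ of Protocol 2 in [5]. Each sum is empty with probability $(\kappa/\nu)^f$, so omitting the empty sums gives (2) in the expected-download sense of [9], [10].

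### D. A $[4,2,2]$ MDS-PIR Capacity-Achieving Code for $f=2$

Consider the binary non-MDS code and the rate matrix given by

$$
\mathbf G=\begin{pmatrix}1&0&1&1\\0&1&1&1\end{pmatrix},\qquad
\mathbf\Lambda_{1,2}=\begin{pmatrix}1&0&1&0\\0&1&0&1\end{pmatrix}.
$$

The last entry of every label equals $1$ and is dropped. Let $\varphi_{m,\mathcal A}$ flip the $m$-th entry, and write $a$ and $b$ for a node's symbols of files 1 and 2. Suppose that $\theta=1$, $\mathcal Q_2=\{1\}$, and the row permutation is the identity. The responses are as follows.

| $\mathbf z$ | Nodes 1 and 3 ($\mathcal A_j=\{1\}$) | Nodes 2 and 4 ($\mathcal A_j=\{2\}$) |
|---|---|---|
| $11$ | empty | $a_{21}$ |
| $12$ | $b_{11}$ | $a_{22}+b_{11}$ |
| $21$ | $a_{11}$ | empty |
| $22$ | $a_{12}+b_{21}$ | $b_{21}$ |

Both $\{1,3\}$ and $\{2,4\}$ are information sets. The user decodes stripes $11$ and $21$ of file 2, cancels them, and then decodes all four stripes of file 1. The rate is $8/12=\mathsf C_2$.

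## V. MDS-PIR Capacity-Achieving Codes

We now identify codes to which Corollary 1 applies. The following criterion was proved necessary in [5, Th. 3] and conjectured to be sufficient in [5, Conj. 1]. It is the coding form of a known characterization of uniformly dense matroids [11], [12]. We include a direct proof, based on the minimum-norm base of Fujishige [13] (see also [14]).

**Theorem 2.** *An $[n,k]$ code $\mathcal C$ is MDS-PIR capacity-achieving if and only if*

$$
|\chi(\mathcal D)|\ge\frac nk\dim\mathcal D\quad\text{for every linear subcode }\mathcal D\subseteq\mathcal C. \tag{3}
$$

*Proof.* See Appendix A. ∎

### A. Cyclic and Reed-Muller Codes

For these families we repeat the averaging argument of [5, Th. 4] and [15]. Let a group $G$ of coordinate permutations preserve $\mathcal C$ and act transitively, and let $\mathcal I$ be an information set. The information sets $g(\mathcal I)$, $g\in G$, cover every coordinate exactly $k|G|/n$ times. Their indicator vectors are therefore the rows of a rate matrix with $\kappa/\nu=k/n$.

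For a cyclic code, take $G$ to be the cyclic shifts. For an RM code, take the translations of the evaluation points. Both families are thus MDS-PIR capacity-achieving.

### B. Local Reconstruction Codes

Following [16], a code has *$(r,\delta)$ information locality* if there are coordinate sets $\mathcal L_i$ of size at most $r+\delta-1$ such that each $\mathcal C|_{\mathcal L_i}$ has minimum distance at least $\delta$ and $\bigcup_i\mathcal L_i$ contains an information set. For $r\mid k$, such a code is *distance-optimal* if it attains

$$
d_{\min}\ge n-k+1-\Bigl(\frac kr-1\Bigr)(\delta-1). \tag{4}
$$

The codes of [5, Th. 5] satisfy (4). By the hypothesis of that theorem, replacing the $k/r$ blocks of local parities of a codeword by their sum gives a codeword of an MDS code of length $n-(k/r-1)(\delta-1)$ and dimension $k$. This operation keeps the message symbols and does not increase the weight.

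**Theorem 3.** *Every distance-optimal $(r,\delta)$ information locality code with $r\mid k$ is MDS-PIR capacity-achieving.*

*Proof.* We apply the shortening argument behind the distance bounds of [16], [17] to subcodes. Put $a=d_{\min}-\delta$ and $\gamma=(r+\delta-1)/r$. Every nonzero codeword is nonzero on some $\mathcal L_i$, so $a\geq0$. Condition (4) reads $a+\gamma k\ge n$. Note also that $e+\delta-1\ge\gamma e$ for $e\le r$.

We show by induction that every subcode $\mathcal D$ of dimension $s\ge1$ satisfies

$$
|\chi(\mathcal D)|\ge a+\gamma s. \tag{5}
$$

If $s\le r$, the Singleton bound gives $|\chi(\mathcal D)|\ge s+d_{\min}-1=a+s+\delta-1\ge a+\gamma s$.

If $s>r$, choose $i$ such that $\mathcal D|_{\mathcal L_i}$ has dimension $e\ge1$. The Singleton bound for this restriction gives

$$
e+\delta-1\le|\chi(\mathcal D)\cap\mathcal L_i|\le r+\delta-1.
$$

Hence $e\le r$ and $|\chi(\mathcal D)\cap\mathcal L_i|\ge\gamma e$. The codewords of $\mathcal D$ that vanish on $\mathcal L_i$ form a subcode of dimension $s-e\geq1$. Its support lies outside $\mathcal L_i$ and, by induction, has at least $a+\gamma(s-e)$ elements. Adding the two bounds proves (5).

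Since $a\ge0$ and $s\le k$, we have $a+\gamma s\ge\frac sk(a+\gamma k)\ge\frac{sn}k$. Theorem 2 now applies. ∎

**Remark 3.** The proof of [5, Th. 5] uses [5, Lem. 7], which asserts that $\delta-1+\nu_i$ erasures in the $i$-th local code are simultaneously correctable whenever $\sum_i\nu_i$ global parities are available. This can fail. Over $\mathrm{GF}(7)$, take $r=\delta=2$, $k=4$, local parities $x_1+x_2$ and $x_3+x_4$, and global parities

$$
3x_1+5x_2+4x_3+6x_4,\qquad 5x_1+3x_2+6x_3+4x_4.
$$

Summing the local parities gives a $[7,4]$ MDS code, since its parity-check columns are seven distinct points of the nonsingular conic $YZ=XY+XZ$. Yet all four parities vanish at the message $(1,-1,-1,1)$, so the erasure of the four message symbols is not correctable. Theorem 3 shows that the statement of [5, Th. 5] is nevertheless true.

## VI. Conclusion

We gave a short proof of the achievable PIR rate of Kumar *et al.* for arbitrary linear storage codes. Each node sees independent uniformly random subsets, which gives privacy. Each codeword to be decoded is seen on a row of the rate matrix, which gives recovery. The omitted sums form a Cartesian product, which gives the rate. Short separate arguments show that cyclic codes, RM codes, and distance-optimal information locality codes with $r\mid k$ achieve the MDS-PIR capacity.

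## Appendix A: Proof of Theorem 2

*Necessity.* Let $\kappa/\nu=k/n$. Restriction to the support of a row of $\mathbf\Lambda_{\kappa,\nu}$ is injective on $\mathcal D$, so this support meets $\chi(\mathcal D)$ in at least $\dim\mathcal D$ coordinates. Summing over the rows gives $\kappa|\chi(\mathcal D)|\ge\nu\dim\mathcal D$.

*Sufficiency.* For a probability distribution $(\omega_{\mathcal I})$ on the information sets, let $p_j=\sum_{\mathcal I\ni j}\omega_{\mathcal I}$. By compactness, we can choose the distribution to minimize $\sum_jp_j^2$. Let $\mu=\max_jp_j$ and $\mathcal T=\{j:p_j=\mu\}$. Let $\mathcal D$ be the subcode of codewords that vanish outside $\mathcal T$.

Take $\mathcal I$ with $\omega_{\mathcal I}>0$ and $i\in\mathcal I\cap\mathcal T$. Let $\mathbf c$ be the codeword that equals $1$ at $i$ and $0$ on the rest of $\mathcal I$. We claim that $\mathbf c\in\mathcal D$.

Otherwise, $c_j\ne0$ for some $j\notin\mathcal T$, and then $j\notin\mathcal I$. Every codeword that vanishes on $\mathcal I\setminus\{i\}$ is a multiple of $\mathbf c$, so $(\mathcal I\setminus\{i\})\cup\{j\}$ is an information set. Moving probability $\epsilon$ from $\mathcal I$ to this set changes the objective by $2\epsilon(p_j-p_i+\epsilon)$. This is negative for small $\epsilon>0$, a contradiction.

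The codewords obtained for the different $i\in\mathcal I\cap\mathcal T$ are linearly independent. Hence $|\mathcal I\cap\mathcal T|\le\dim\mathcal D$ whenever $\omega_{\mathcal I}>0$. By (3),

$$
\mu|\mathcal T|=\sum_{\mathcal I}\omega_{\mathcal I}|\mathcal I\cap\mathcal T|\le\dim\mathcal D\le\frac kn|\mathcal T|.
$$

Thus $\mu\le k/n$. Since $\sum_jp_j=k$, every $p_j$ equals $k/n$.

The distributions with $p_j=k/n$ for all $j$ therefore form a nonempty polytope. It is defined by rational linear constraints, so it has a rational point. Let $\nu$ be a common denominator of the entries of this point, and use the indicator vector of each $\mathcal I$ as a row $\nu\omega_{\mathcal I}$ times. The resulting matrix has $\nu$ rows and column weight $\nu k/n$. ∎

## Appendix B: Reducing the Number of Stripes to $\nu^f$

This appendix is not needed for Theorem 1. It amounts to Protocol 1 of [5], with labels in place of its schedule.

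A sum has *type* $\mathcal M\subseteq\mathbb N_f$ if it consists of one stripe from each file in $\mathcal M$. For nonempty $\mathcal M$, put $N_{\mathcal M}=\kappa^{f-|\mathcal M|}(\nu-\kappa)^{|\mathcal M|-1}$. Then

$$
\sum_{\mathcal M\ni m}N_{\mathcal M}=\nu^{f-1}\ \text{ for each } m,\qquad
(\nu-\kappa)N_{\mathcal M}=\kappa N_{\mathcal M\cup\{\theta\}}\ \text{ if }\theta\notin\mathcal M. \tag{6}
$$

Let $\beta=\nu^f$, and privately permute the stripes of each file, uniformly and independently. Give each label $u\in\mathbb N_\nu$ to $\nu^{f-1}$ stripes of file $\theta$. For each nonempty $\mathcal M\not\ni\theta$ and each $u$, form $N_{\mathcal M}$ sums of type $\mathcal M$ with label $u$, never reusing a stripe. By (6), this takes $\kappa\nu^{f-1}\le\beta$ stripes of each undesired file.

Node $j$ is asked for all these sums, with one change. To each sum whose label is outside $\mathcal A_j$, add a different stripe of file $\theta$ whose label is in $\mathcal A_j$. By (6), exactly $\kappa N_{\{\theta\}}$ such stripes are left over, and they are requested alone.

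By (P), the user first decodes the sums of undesired stripes and then the stripes of file $\theta$. Each node is asked for $\kappa N_{\mathcal M}$ sums of every nonempty type $\mathcal M$, and no stripe occurs twice. Any two such families of sums differ by permutations of the stripes within the files. The family sent to a node, listed in a canonical order, is therefore uniformly distributed and independent of $\theta$. Finally,

$$
d=\kappa\sum_{\mathcal M\ne\emptyset}N_{\mathcal M}=\frac{\kappa(\nu^f-\kappa^f)}{\nu-\kappa},
$$

so the rate is again (2). ∎
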